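\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bp}{\mathbf{p}}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\DH}{\mathrm{DH}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
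\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\title[Duistermaat-Heckman measures]{Duistermaat-Heckman measures, log-concave sequences and sections of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which probability measures are Duistermaat-Heckman measures of ample test configurations for a given polarized variety. Boucksom, Hisamoto and Jonsson proved that these measures are piecewise polynomial. We show that, besides rationality, a degree bound and the Brunn-Minkowski inequality, they obey exactly one further constraint, which is arithmetic. In particular, the answer only depends on the dimension of the variety. We also solve the problem for the class of all polarized schemes of given dimension and for varieties with a $\G_m$-action, and we prove a converse to Brunn's theorem for convex polytopes.
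\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(X,L)$ be a polarized scheme of dimension $n\ge1$ over an algebraically closed field. An ample test configuration $(\cX,\cL)$ degenerates it to a polarized scheme with a $\G_m$-action. The rescaled weights of $H^0(\cX_0,m\cL_0)$ then equidistribute, as $m\to\infty$, to a probability measure $\DH_{(\cX,\cL)}$ on $\R$, the \emph{Duistermaat-Heckman measure}. The norms that enter the definition of uniform K-stability can all be read from this measure.

Its structure is described by a theorem of Boucksom, Hisamoto and Jonsson~\cite[Theorem~A]{BHJ}, which extends the classical result of~\cite{DH}. The measure is the sum of a piecewise polynomial density and finitely many point masses, and the density vanishes precisely for almost trivial test configurations. The second assertion is an equivalence, but the first is only a necessary condition. Our aim is to sharpen it to a necessary and sufficient one, that is, to compute the set
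$$
\cD(X,L):=\left\{\DH_{(\cX,\cL)}\mid(\cX,\cL)\text{ an ample test configuration for }(X,L)\right\}.
$$

\subsection*{Polarized varieties}
The answer involves the following class of functions.

\begin{defi*}
A continuous function $f\colon[a,b]\to\R_{\ge0}$, with $a<b$ and $f\not\equiv0$, is \emph{$n$-admissible} if there are rational numbers $a=a_0<\dots<a_r=b$ such that:
\begin{itemize}
\item[(a)] on each $[a_{i-1},a_i]$, $f$ is a polynomial of degree at most $n$ with rational coefficients;
\item[(b)] $f^{1/n}$ is concave on $[a,b]$;
\item[(c)] on each $(a_{i-1},a_i)$, the function $(f^{1/n})''$ vanishes either everywhere or nowhere.
\end{itemize}
\end{defi*}

Since the subdivision can be refined, (c) says that the isolated zeros of $(f^{1/n})''$ are rational.

For a compactly supported probability measure $\nu$ on $\R$, write $[\la_{\min},\la_{\max}]$ for the convex hull of its support, and $f_\nu(\la):=\nu([\la,+\infty))$ for its tail. Let $\cM_n$ be the set of those $\nu$ for which $f_\nu$ is $n$-admissible on $[a,\la_{\max}]$ for one, and hence every, rational $a<\la_{\min}$. Our main result is as follows.

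\begin{thmA}
For every polarized variety $(X,L)$ of dimension $n$, we have $\cD(X,L)=\cM_n$. If $X$ is normal, every measure in $\cM_n$ is attained by a normal ample test configuration.
\end{thmA}

Condition (c) follows from (a) and (b) when $n\le3$, but not in general. For instance, given $c\in\Q\cap(0,1)$, the tail of
$$
\nu_c:=\frac{3\la^2+c}{1+c}\,\mathbf 1_{[-1,0]}\,d\la
$$
satisfies (a) and (b) with $n=4$. However, $\nu_c$ comes from a test configuration for a fourfold iff $c$ is the square of a rational number (Example~\ref{ex:square}).

By Theorem~A, the set of Duistermaat-Heckman measures of a variety carries no information on its geometry, its singularities or its polarization.

\begin{corB}
For a polarized variety $(X,L)$, the set $\cD(X,L)$ only depends on $n=\dim X$. Each of its elements comes from a toric test configuration for $(\P^n,\cO(1))$. In other words, it is the image of the normalized Lebesgue measure of the standard $n$-simplex under a concave, rational, piecewise affine function.
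\end{corB}

\subsection*{Polarized schemes}
Now let $X$ be arbitrary. Denote by $X^\a$ its $n$-dimensional irreducible components, with their reduced structure, and by $m_\a$ their multiplicities. The numbers $c_\a:=m_\a(L^n\cdot X^\a)/(L^n)$ are rational and add up to $1$.

\begin{thmC}
\leavevmode
\begin{itemize}
\item[(i)] For every polarized scheme $(X,L)$ of dimension $n$, we have
$$
\cM_n\subset\cD(X,L)\subset\Big\{\sum_\a c_\a\nu_\a\ \Big|\ \nu_\a\in\cM_n\Big\},
$$
and $\cD(X,L)$ is weakly dense in the right-hand side.
\item[(ii)] A probability measure lies in $\cD(X,L)$ for some polarized scheme of dimension $n$ iff it has the form $\rho\,d\la+\sum_{i=0}^r q_i\delta_{a_i}$, where $a_0<\dots<a_r$ and $q_i\ge0$ are rational, $\rho$ vanishes outside $[a_0,a_r]$, and on each $(a_{i-1},a_i)$ it is a rational polynomial of degree at most $n-1$ that is either identically zero or everywhere positive.
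\item[(iii)] There is a flat family of polarized simple normal crossing surfaces, each with two components, in which $\cD(X,L)$ is not constant.
\end{itemize}
\end{thmC}

Part (i) computes $\cD(X,L)$ as soon as $X$ has only one $n$-dimensional component. For a fixed scheme with several such components, we only compute its closure. Part (iii) shows that in this case the set itself cannot be described in terms of numerical invariants.

\subsection*{Group actions and polytopes}
The same method applies to the Duistermaat-Heckman measure $\DH_{(Y,M)}$ of a polarized variety $(Y,M)$ with a $\G_m$-action.

\begin{thmD}
Let $\nu$ be a probability measure on $\R$ that is not a Dirac mass, and let $n\ge1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\nu=\DH_{(Y,M)}$ for a polarized $\G_m$-variety $(Y,M)$ of dimension $n+1$;
\item[(ii)] $\nu$ is the image under the first projection of the normalized Lebesgue measure of an $(n+1)$-dimensional rational convex polytope in $\R\times\R^n$;
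\item[(iii)] $\nu=f\,\mathbf 1_{[a,b]}\,d\la$ for an $n$-admissible function $f$ on some interval $[a,b]$.
\end{itemize}
\end{thmD}

The variety $Y$ may be singular; we do not treat the problem for smooth $Y$, or for tori of higher rank. For polytopes with real vertices the arithmetic conditions disappear, and we get a converse to Brunn's theorem: every continuous, piecewise polynomial function $f\not\equiv0$ of degree at most $n$ with $f^{1/n}$ concave gives the volumes of the parallel sections of a convex polytope in $\R^{n+1}$ (Corollary~\ref{cor:brunn}).

\subsection*{Relation to other works}
The necessity of (a) is contained in~\cite[Theorem~5.10]{BHJ} and its proof, which builds on~\cite{ELMNP}. That of (b) goes back to Okounkov~\cite{Ok} for group actions, and to~\cite{BC,WN} for filtrations and test configurations. To our knowledge, condition (c) and the sufficiency of the three conditions are new.

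Without finite generation, concavity is the only constraint. Indeed, K\"uronya, Lozovanu and Maclean~\cite{KLM} realized all continuous homogeneous functions with concave $n$-th root as volume functions of multigraded linear series; see also~\cite{CMM}. They use the convex body whose section at height $\la$ is the dilate of a fixed simplex by $f(\la)^{1/n}$. This is a polytope only when $f^{1/n}$ is piecewise affine. Section functions of polytopes are studied in~\cite{KSS}, and recently by Shapiro~\cite{Sha}, who records the realization of the functions with piecewise affine root. This settles the case of polygons.

Our building block is due to Shephard~\cite{She}, who realized any log-concave sequence by the mixed volumes of two simplices. Huh used it to describe the classes of subvarieties of a product of two projective spaces, up to multiples~\cite{Huh12}; see also the survey~\cite{Huh26}. We add two observations. First, admissibility is exactly what is needed to cut a function into finitely many pieces with log-concave Bernstein coefficients. Second, Shephard's simplices for consecutive pieces can be stacked into a convex body, even where the function has no corner.

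Finally, it is known that Duistermaat-Heckman measures of schemes are positive combinations of projections of simplices, see for instance~\cite{Knu}. Theorem~C~(ii) makes the resulting set explicit.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:adm} translates admissibility into a condition on Bernstein coefficients, and Section~\ref{sec:poly} uses this to construct polytopes. In Section~\ref{sec:bigr} we show that admissibility is necessary, and prove Theorem~D. Test configurations are constructed in Section~\ref{sec:constr}, which contains the proofs of Theorem~A, Corollary~B and Theorem~C.

\section{Preliminary facts on test configurations and Bernstein coefficients}\label{sec:prelim}

The ground field $k$ is algebraically closed, of any characteristic. A variety is an integral scheme, and a polarization is an ample $\Q$-line bundle. For test configurations we follow the conventions of~\cite{BHJ}.

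\subsection{Weighted systems of sections}\label{sec:weighted}
Replacing $(L,\cL)$ by $(rL,r\cL)$ pushes $\DH_{(\cX,\cL)}$ forward by $\la\mapsto r\la$. Since $\cM_n$ is invariant under increasing rational affine maps, we may always pass to a multiple of $L$.

Assume that $L$ is a line bundle. A \emph{weighted system} is a finite family $(s_i,\la_i)_{1\le i\le N}$, where $\la_i\in\Z$ and the sections $s_i\in H^0(X,L)$ embed $X$ in $\P^{N-1}$. The $s_i$ need not be linearly independent. Let $R=\bigoplus_mR_m$ be the graded $k$-algebra that they generate, and let $F^\mu R_m$ be spanned by the monomials $\prod_is_i^{u_i}$ with $\sum u_i=m$ and $\sum\la_iu_i\ge\mu$. The $\Proj$ of the graded $k[t]$-algebra
$$
k[t][t^{-\la_1}s_1,\dots,t^{-\la_N}s_N]=\bigoplus_{m\in\N}\bigoplus_{\mu\in\Z}t^{-\mu}F^\mu R_m,
$$
with its $\cO(1)$, is an ample test configuration $(\cX,\cL)$. Up to passing to a multiple, every ample test configuration arises in this way~\cite[\S2.3]{BHJ}. For $m\gg1$, the weight $\mu$ part of $H^0(\cX_0,m\cL_0)$ is $F^\mu R_m/F^{\mu+1}R_m$. Hence $\nu=\DH_{(\cX,\cL)}$ satisfies
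\begin{equation}\label{equ:tail}
f_\nu(\la)=\lim_{m\to\infty}\frac{\dim F^{\lceil m\la\rceil}R_m}{\dim R_m}
\end{equation}
whenever $\la$ is not an atom of $\nu$.

Restricting the $s_i$ to $X^\a$ gives a weighted system that defines the irreducible component $\cX^\a$ of $\cX$ corresponding to $X^\a$. By~\cite[Proposition~3.12]{BHJ}, we have
\begin{equation}\label{equ:components}
\DH_{(\cX,\cL)}=\sum_\a c_\a\DH_{(\cX^\a,\cL|_{\cX^\a})}.
\end{equation}

\subsection{Bernstein coefficients}
Let $p$ be a real polynomial of degree at most $n$. Its \emph{Bernstein coefficients} $\beta_0,\dots,\beta_n$ on an interval $[u,v]$ are defined by
$$
p\big((1-\theta)u+\theta v\big)=\sum_{j=0}^n\binom nj\beta_j(1-\theta)^{n-j}\theta^j.
$$
Let $\bp$ be the \emph{polar form} of $p$, that is, the symmetric polynomial in $n$ variables that is affine in each of them and satisfies $\bp(\la,\dots,\la)=p(\la)$; see~\cite{Ram}. Then $\beta_j=\bp(u^{[n-j]},v^{[j]})$, where the brackets indicate repetition. If $p=\sum_ec_e(\la-u)^e$ and $h=v-u$, this gives
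\begin{equation}\label{equ:taylor}
\beta_j=\sum_{e\le j}\binom je\binom ne^{-1}c_eh^e.
\end{equation}
In particular, using also the symmetry between $u$ and $v$,
\begin{equation}\label{equ:ends}
\beta_0=p(u),\quad\beta_1=p(u)+\tfrac hnp'(u),\quad\beta_{n-1}=p(v)-\tfrac hnp'(v),\quad\beta_n=p(v).
\end{equation}

We call a sequence $\beta_0,\dots,\beta_n$ \emph{log-concave} if it is nonnegative and $\beta_i\beta_{j+1}\le\beta_{i+1}\beta_j$ for $0\le i<j<n$. This is a closed condition. For a nonnegative sequence, it means that the nonzero terms are consecutive and that $\beta_{j-1}\beta_{j+1}\le\beta_j^2$ for $0<j<n$.

If $P,P'$ are nef $\Q$-Cartier divisors on a projective variety of dimension $n$, then the sequence $(P^{n-j}\cdot P'^j)_j$ is log-concave. For ample divisors this is the Khovanskii-Teissier inequality, which holds in any characteristic~\cite[\S1.6]{Laz}, and the nef case follows by taking limits.

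\section{Admissible functions}\label{sec:adm}

In this section and the next, $K$ denotes either $\Q$ or $\R$. We say that a function is $n$-admissible \emph{over $K$} if it satisfies the definition in the introduction, with the $a_i$ and the coefficients taken in $K$. By (b), such a function is positive on $(a,b)$. Over $\R$, condition (c) can always be achieved by refining the subdivision.

\begin{prop}\label{prop:bernstein}
Let $f\colon[a,b]\to\R_{\ge0}$ be continuous, and positive on $(a,b)$. Then $f$ is $n$-admissible over $K$ iff there is a subdivision $a=a_0<\dots<a_r=b$ in $K$ such that:
\begin{itemize}
\item[(i)] on each $[a_{i-1},a_i]$, $f$ is a polynomial of degree at most $n$ whose Bernstein coefficients lie in $K$ and form a log-concave sequence;
\item[(ii)] the one-sided derivatives satisfy $f'_-(a_i)\ge f'_+(a_i)$ for $0<i<r$.
\end{itemize}
\end{prop}

This is clear for $n=1$, so we assume $n\ge2$ for the proof. Let $p$ have degree at most $n$. For $z\in\R^{n-2}$, write
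$$
\bp(z,x,y)=q_0(z)+q_1(z)(x+y)+q_2(z)xy
$$
and set $D:=q_1^2-q_0q_2$. Expanding gives
\begin{equation}\label{equ:gram}
\bp(z,x,y)^2-\bp(z,x,x)\,\bp(z,y,y)=(y-x)^2D(z).
\end{equation}
For $z=\la^{[n-2]}$ we have $p(\la)=q_0+2q_1\la+q_2\la^2$, $p'(\la)=n(q_1+q_2\la)$ and $p''(\la)=n(n-1)q_2$. Wherever $p>0$, it follows that
\begin{equation}\label{equ:second}
(p^{1/n})''=-\frac{p^{1/n-2}}{n^2}\left((n-1)p'^2-npp''\right)=-(n-1)\,p^{1/n-2}\,D(\la^{[n-2]}).
\end{equation}

The first lemma is the source of condition (c).

\begin{lem}\label{lem:flat}
If $p\ne0$ has log-concave Bernstein coefficients on $[u,v]$, then $(p^{1/n})''$ is either identically zero or everywhere negative on $(u,v)$.
\end{lem}

\begin{proof}
We may assume $[u,v]=[0,1]$. Fix $\la\in(0,1)$, and note that $p(\la)>0$. Set $\omega_i:=\binom{n-2}i(1-\la)^{n-2-i}\la^i$ for $0\le i\le n-2$, and $\omega_{-1}=\omega_{n-1}:=0$. With $z=\la^{[n-2]}$, the numbers $B_l:=\sum_{i=0}^{n-2}\omega_i\beta_{i+l}$, for $l=0,1,2$, are equal to $\bp(z,0,0)$, $\bp(z,0,1)$ and $\bp(z,1,1)$. By~\eqref{equ:gram} and the Cauchy-Binet formula,
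$$
D(z)=B_1^2-B_0B_2=\sum_{0\le i<j<n}(\omega_i\omega_{j-1}-\omega_{i-1}\omega_j)(\beta_{i+1}\beta_j-\beta_i\beta_{j+1}).
$$
In each term the first factor is positive, since the ratios of consecutive binomial coefficients strictly decrease. The second factor is nonnegative and independent of $\la$. The sum is thus either zero for all $\la$ or positive for all $\la$, and we conclude by~\eqref{equ:second}.
\end{proof}

The converse holds after subdividing.

\begin{lem}\label{lem:subdivide}
Let $u<v$ be in $K$. Assume that $p>0$ on $(u,v)$, and that $(p^{1/n})''$ is identically zero or everywhere negative there. Then $[u,v]$ has a finite subdivision in $K$ such that the Bernstein coefficients of $p$ on each subinterval are log-concave.
\end{lem}

\begin{proof}
In the first case $p=\ell^n$ with $\ell$ affine and nonnegative on $[u,v]$, and $\beta_j=\ell(u)^{n-j}\ell(v)^j$ is log-concave. Assume from now on that $(p^{1/n})''<0$ on $(u,v)$. We claim that the Bernstein coefficients $\beta_j$ on $[u,u+h]$ are log-concave for all small $h>0$.

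Suppose first that $p$ vanishes at $u$, to order $e\ge1$. By~\eqref{equ:taylor}, $\beta_j=0$ for $j<e$, while $h^{-e}\beta_j\to c\binom je$ for $j\ge e$, with $c>0$ independent of $j$. The ratios $\binom{j+1}e/\binom je=(j+1)/(j+1-e)$ strictly decrease, and the claim follows.

Suppose next that $p(u)>0$, and let $\ell$ be the affine function tangent to $p^{1/n}$ at $u$. The polynomial $\ell^n-p$ is positive just to the right of $u$, and vanishes at $u$ to some order $e$ with $2\le e\le n$. The Bernstein coefficients of $\ell^n$ form a geometric progression $\gamma_j=p(u)+O(h)$. Applying~\eqref{equ:taylor} to $\ell^n-p$, we find that $\eta_j:=\beta_j/\gamma_j$ equals $1$ for $j<e$, and that
$$
\eta_j=1-c\binom jeh^e+O(h^{e+1})
$$
for all $j$, with $c>0$. The second difference $\eta_{j-1}-2\eta_j+\eta_{j+1}$ is therefore zero if $j+1<e$. If $j+1\ge e$, it equals $-c\binom{j-1}{e-2}h^e+O(h^{e+1})$, which is negative for small $h$. Thus $(\eta_j)$ is positive and concave, hence log-concave, and so is $(\gamma_j\eta_j)$. This proves the claim.

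By symmetry the same holds at $v$. We may thus choose $u<u'<v'<v$ in $K$ such that $[u,u']$ and $[v',v]$ have the desired property. For $\la\in[u',v']$, both $\bp(\la^{[n]})$ and $D(\la^{[n-2]})$ are positive, the latter by~\eqref{equ:second}. By uniform continuity and~\eqref{equ:gram}, on any sufficiently short interval $[x,y]\subset[u',v']$ we have $\beta_j>0$ and
$$
\beta_j^2-\beta_{j-1}\beta_{j+1}=(y-x)^2D(x^{[n-1-j]},y^{[j-1]})>0.
$$
It remains to cut $[u',v']$ into sufficiently many equal parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bernstein}]
If $f$ is admissible, Lemma~\ref{lem:subdivide} applied to each piece gives (i), and (ii) follows from the concavity of $f^{1/n}$. Conversely, (i) gives (a). By Lemma~\ref{lem:flat}, it also gives (c) and the concavity of $f^{1/n}$ on each piece. Together with (ii), this yields (b).
\end{proof}

\begin{rmk}
For $n\le3$, (a) and (b) imply (c) after refining the subdivision. Indeed, on each piece $D(\la^{[n-2]})$ is a nonnegative rational polynomial of degree at most $2n-4\le2$. An isolated interior zero is a double root, and is therefore rational.
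\end{rmk}

\begin{exam}\label{ex:square}
On $[-1,0]$, the tail of the measure $\nu_c$ from the introduction is a positive multiple of $p=-\la^3-c\la$. We have $3p'^2-4pp''=3(\la^2-c)^2$, and hence
$$
(n-1)p'^2-npp''=\tfrac{3n}4(\la^2-c)^2+\tfrac{n-4}4\,p'^2.
$$
By~\eqref{equ:second}, $\nu_c$ lies in $\cM_n$ for every $n\ge5$, and for no $n\le3$. For $n=4$, conditions (a) and (b) hold, but $(p^{1/4})''$ has an isolated zero at $-\sqrt c$. Thus $\nu_c\in\cM_4$ iff $\sqrt c\in\Q$.
\end{exam}

\section{Sections of polytopes}\label{sec:poly}

Given $Q\subset\R\times\R^n$, set $Q_\la:=\{x\in\R^n\mid(\la,x)\in Q\}$. For $w\in\R^n_{\ge0}$, let $\Delta(w)$ be the convex hull of $0,w_1e_1,\dots,w_ne_n$, where $(e_j)$ is the standard basis. We write $\Delta:=\Delta(1,\dots,1)$ for the standard simplex.

\begin{thm}\label{thm:polytope}
Let $f\colon[a,b]\to\R_{\ge0}$ be $n$-admissible over $K$. Then there is a convex polytope $Q\subset[a,b]\times\R^n$ with vertices in $K^{n+1}$ such that $n!\vol(Q_\la)=f(\la)$ for all $\la\in[a,b]$. If $f(a)=1$, we can further arrange that
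\begin{equation}\label{equ:inside}
Q_a=\Delta\quad\text{and}\quad Q_\la\subset\left(1+\tfrac1nf'_+(a)(\la-a)\right)\Delta\ \text{ for }\la\in[a,b].
\end{equation}
\end{thm}

We use Shephard's computation~\cite{She}, and include a short proof.

\begin{lem}\label{lem:shephard}
Let $w\in\R^n_{>0}$ and $\rho_1\ge\dots\ge\rho_n\ge0$, and set $w':=(\rho_1w_1,\dots,\rho_nw_n)$. Then the Bernstein coefficients on $[0,1]$ of
$$
\theta\mapsto n!\vol\big((1-\theta)\Delta(w)+\theta\Delta(w')\big)
$$
are $\beta_j=w_1\cdots w_n\,\rho_1\cdots\rho_j$.
\end{lem}

\begin{proof}
By rescaling the coordinates and by continuity, we may assume $w=(1,\dots,1)$ and $\rho_n>0$. Then $\beta_j$ is $n!$ times the mixed volume of $j$ copies of $\Delta(\rho)$ and $n-j$ copies of $\Delta$. Mixed volumes are monotone in each argument~\cite[\S5.1]{Sch}. Comparing with the segments $[0,\rho_ie_i]$ for $i\le j$ and $[0,e_i]$ for $i>j$ gives $\beta_j\ge\rho_1\cdots\rho_j$. On the other hand, for $j\ge1$, both $\Delta$ and $\rho_j^{-1}\Delta(\rho)$ lie in
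$$
\Delta':=\Delta(\rho_1/\rho_j,\dots,\rho_j/\rho_j,1,\dots,1).
$$
Hence $\beta_j\le\rho_j^j\,n!\vol(\Delta')=\rho_1\cdots\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Choose a subdivision as in Proposition~\ref{prop:bernstein}. By adding a point before applying Lemma~\ref{lem:subdivide}, we may assume $r\ge2$.

\smallskip\noindent{\bf Step 1}. We construct $w^0,\dots,w^r\in K^n_{\ge0}$ with $\prod_jw^i_j=f(a_i)$. Suppose that $w^{i-1}$ has been defined and that $f(a_{i-1})>0$. Let $(\beta_j)$ be the Bernstein coefficients of $f$ on $[a_{i-1},a_i]$, and set
$$
\rho_j:=\beta_j/\beta_{j-1},\qquad w^i_j:=\rho_jw^{i-1}_j,
$$
with the convention $0/0=0$. Since $(\beta_j)$ is log-concave and $\beta_0>0$, the $\rho_j$ are well defined and nonincreasing, and $\beta_j=\beta_0\rho_1\cdots\rho_j$. In particular $\prod_jw^i_j=\beta_n=f(a_i)$.

If $f(a)>0$, we start this recursion from $w^0:=(f(a),1,\dots,1)$. If $f(a)=0$, we start it from $w^1:=(f(a_1),1,\dots,1)$, and we define $w^0$ by running it backwards. That is, $w^0_j:=w^1_j\beta_{n-j}/\beta_{n-j+1}$, with $(\beta_j)$ the Bernstein coefficients on $[a_0,a_1]$.

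Now define $Q$ through its sections, by setting
$$
Q_{(1-\theta)a_{i-1}+\theta a_i}:=(1-\theta)\Delta(w^{i-1})+\theta\Delta(w^i),\qquad\theta\in[0,1].
$$
Lemma~\ref{lem:shephard} shows that $n!\vol(Q_\la)=f(\la)$.

\smallskip\noindent{\bf Step 2}. We show that $Q$ is convex. Let $0<i<r$. The largest of the ratios $w^{i+1}_j/w^i_j$ is $\beta_1/\beta_0$, computed on $[a_i,a_{i+1}]$. The largest of the ratios $w^{i-1}_j/w^i_j$ is $\beta_{n-1}/\beta_n$, computed on $[a_{i-1},a_i]$. By~\eqref{equ:ends}, we get
\begin{equation}\label{equ:incl}
\Delta(w^{i\pm1})\subset\left(1+(a_{i\pm1}-a_i)\frac{f'_\pm(a_i)}{nf(a_i)}\right)\Delta(w^i).
\end{equation}
Fix $\xi\in\R^n$ and set $h(\la):=\max_{x\in Q_\la}\langle\xi,x\rangle$. This function is affine on each $[a_{i-1},a_i]$, and it is nonnegative because $0\in Q_\la$. By~\eqref{equ:incl} and Proposition~\ref{prop:bernstein}~(ii),
$$
h'_+(a_i)\le\frac{f'_+(a_i)}{nf(a_i)}h(a_i)\le\frac{f'_-(a_i)}{nf(a_i)}h(a_i)\le h'_-(a_i).
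$$
Thus $h$ is concave for every $\xi$, and $Q$ is convex. It is therefore the convex hull of the simplices $\{a_i\}\times\Delta(w^i)$, whose vertices lie in $K^{n+1}$.

Finally, assume $f(a)=1$. Then $Q_a=\Delta$, and~\eqref{equ:incl} also holds for $i=0$ with the sign $+$. By concavity, $h(\la)\le\left(1+\frac1nf'_+(a)(\la-a)\right)h(a)$. The factor in parentheses is at least $f(\la)^{1/n}\ge0$, and~\eqref{equ:inside} follows.
\end{proof}

\begin{cor}\label{cor:brunn}
A function $f\colon[a,b]\to\R_{\ge0}$ has the form $\la\mapsto\vol(Q_\la)$, for an $(n+1)$-dimensional convex polytope $Q\subset\R\times\R^n$ projecting onto $[a,b]$, iff $f$ is continuous, not identically zero, piecewise polynomial of degree at most $n$, and $f^{1/n}$ is concave.
\end{cor}

\begin{proof}
Necessity is classical, the concavity being Brunn's theorem. Sufficiency is Theorem~\ref{thm:polytope} with $K=\R$, applied to $n!f$.
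\end{proof}

\section{Bigraded algebras and Duistermaat-Heckman measures}\label{sec:bigr}

In this section we prove that admissibility is necessary. Test configurations and $\G_m$-actions will both be reduced to a statement on bigraded algebras.

\subsection{The volume function of a bigraded domain}
Let $A=\bigoplus_{(m,\mu)\in\N\times\Z}A_{m,\mu}$ be a bigraded domain. We call it \emph{standard} if it is generated as a $k$-algebra by finitely many nonzero elements $x_i\in A_{1,\la_i}$, $1\le i\le N$, whose degrees generate the group $\Z^2$. Its \emph{interval} $[a,b]$ is the convex hull of the $\la_i$.

\begin{thm}\label{thm:bigraded}
Let $A$ be a standard bigraded domain of Krull dimension $n+2$, with $n\ge1$. There is an $n$-admissible function $f_A$ on $[a,b]$ such that
$$
\lim_{m\to\infty}\frac{n!}{m^n}\dim A_{m,\mu_m}=f_A(\la)
$$
for every sequence of integers $\mu_m$ with $\mu_m/m\to\la\in(a,b)$. Moreover, $\max_\mu\dim A_{m,\mu}=O(m^n)$.
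\end{thm}

The existence of such limits is well known~\cite{Ok,LM,CMM}, and the divisors $P(\la)$ below are those of the theory of polyhedral divisors~\cite{AH}; compare also~\cite[\S5.3]{BHJ}. The point here is admissibility, but we give the whole argument.

\begin{proof}
Let $k(A)$ be the field of quotients of homogeneous elements of equal degree. Pick quotients $y,z$ of homogeneous elements, of degrees $(1,0)$ and $(0,1)$. Then $x_i=g_iyz^{\la_i}$ with $g_i\in k(A)^*$, and $\Frac A=k(A)(y,z)$ with $y,z$ algebraically independent over $k(A)$. Thus $k(A)$ is finitely generated, of transcendence degree $n$. For $\la\in[a,b]$, set
$$
\Sigma_\la:=\Big\{u\in\R^N_{\ge0}\ \Big|\ \sum u_i=1,\ \sum\la_iu_i=\la\Big\}.
$$
The space $W_{m,\mu}:=y^{-m}z^{-\mu}A_{m,\mu}\subset k(A)$ is spanned by the monomials $g^u$ with $u\in m\Sigma_{\mu/m}\cap\Z^N$.

Let $C$ be the cone spanned by $(1,a)$ and $(1,b)$, and $\Gamma$ the semigroup generated by the $(1,\la_i)$. The set $C\cap\Z^2$ is a finite union of translates of $\Gamma$, and $\Gamma-\Gamma=\Z^2$. Hence there is $\sigma\in\Gamma$ with $(\sigma+C)\cap\Z^2\subset\Gamma$. Since $A$ is a domain, we get
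\begin{equation}\label{equ:mono}
A_{\tau'-\tau}\ne0\quad\text{and}\quad\dim A_\tau\le\dim A_{\tau'}\qquad\text{whenever }\tau'-\tau\in\sigma+C.
\end{equation}

\smallskip\noindent{\bf Step 1}. We construct a path of nef divisors. Let $a_0<\dots<a_r$ be the distinct values of the $\la_i$. For $\theta\in(0,1)$ we have
\begin{equation}\label{equ:mink}
(1-\theta)\Sigma_\la+\theta\Sigma_{\la'}\subset\Sigma_{(1-\theta)\la+\theta\la'}.
\end{equation}
Equality holds when $(\la,\la')=(a_{i-1},a_i)$. Indeed, each vertex of the right-hand side then lies on an edge of the simplex $\{u\ge0,\sum u_j=1\}$, and this edge meets both $\Sigma_\la$ and $\Sigma_{\la'}$.

Choose $d\ge1$ such that all $d\Sigma_{a_i}$ are lattice polytopes. Let $Z$ be a normal projective variety with function field $k(A)$ on which the fractional ideals $W_{d,da_i}\cdot\cO_Z$ are invertible. Such a $Z$ is obtained from any projective model by a normalized blow-up. Set
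$$
P(\la):=-\sum_F\min_{u\in\Sigma_\la}\Big(\sum_ju_j\ord_F(g_j)\Big)F,
$$
where $F$ runs over the prime divisors of $Z$. Then $W_{d,da_i}\cdot\cO_Z=\cO_Z(dP(a_i))$, so $P(a_i)$ is $\Q$-Cartier and nef. By~\eqref{equ:mink}, the coefficients of $P(\la)$ are concave in $\la$, and affine on each $[a_{i-1},a_i]$.

Let $\la=(1-\theta)a_{i-1}+\theta a_i$ be rational, with $\theta\in[0,1]$, and let $m$ be sufficiently divisible. The space $W_{m,m\la}$ lies in $H^0(Z,mP(\la))$. It contains all products of $(1-\theta)m/d$ elements of $W_{d,da_{i-1}}$ and $\theta m/d$ elements of $W_{d,da_i}$. Therefore
\begin{equation}\label{equ:free}
W_{m,m\la}\cdot\cO_Z=\cO_Z(mP(\la)).
\end{equation}
We define $f_A(\la):=(P(\la)^n)$, a continuous function on $[a,b]$.

\smallskip\noindent{\bf Step 2}. Let $\la\in(a,b)$ be rational and $m$ sufficiently divisible. By~\eqref{equ:free}, $W_{m,m\la}$ defines a morphism from $Z$ to a projective space. It is birational onto its image. Indeed, write each of finitely many generators of the field $k(A)$ as a quotient of two elements of some $A_\tau$. By~\eqref{equ:mono}, we can multiply numerator and denominator by a nonzero element of degree $(m,m\la)-\tau$.

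The algebra $\bigoplus_{m\la\in\Z}A_{m,m\la}$ is finitely generated, by Gordan's lemma. For $m$ sufficiently divisible, $\bigoplus_jA_{jm,jm\la}$ is thus generated by $A_{m,m\la}$, and is the homogeneous coordinate ring of the image. This image has degree $m^nf_A(\la)$. We conclude that $f_A(\la)>0$, and that
\begin{equation}\label{equ:ray}
\dim A_{jm,jm\la}\sim f_A(\la)\frac{(jm)^n}{n!}\quad\text{as }j\to\infty.
\end{equation}

\smallskip\noindent{\bf Step 3}. Suppose that $\mu_m/m\to\la\in(a,b)$, and let $0<\e<1$. For rational $\la'$ close to $\la$, the vectors $(1,\la)-(1-\e)(1,\la')$ and $(1+\e)(1,\la')-(1,\la)$ lie in the interior of $C$. Choose integers $m_\pm\sim(1\pm\e)m$ in the arithmetic progression along which~\eqref{equ:ray} holds for $\la'$. For $m\gg1$, \eqref{equ:mono} gives
$$
\dim A_{m_-,m_-\la'}\le\dim A_{m,\mu_m}\le\dim A_{m_+,m_+\la'}.
$$
Letting $m\to\infty$, then $\la'\to\la$, then $\e\to0$, we obtain the stated limit.

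Similarly, fix a rational $\la'\in(a,b)$ and a sufficiently divisible $M$ such that $M(1,\la')-(1,\la)\in\sigma+C$ for all $\la\in[a,b]$. Then $\dim A_{m,\mu}\le\dim A_{Mm,Mm\la'}=O(m^n)$ for all $\mu$.

\smallskip\noindent{\bf Step 4}. The Bernstein coefficients of $f_A$ on $[a_{i-1},a_i]$ are the rational numbers
$$
\left(P(a_{i-1})^{n-j}\cdot P(a_i)^j\right),\qquad0\le j\le n.
$$
They are log-concave by the Khovanskii-Teissier inequality. For $0<i<r$, the divisor $P'_-(a_i)-P'_+(a_i)$ is effective by concavity, so that
$$
(f_A)'_-(a_i)-(f_A)'_+(a_i)=n\left(P(a_i)^{n-1}\cdot(P'_-(a_i)-P'_+(a_i))\right)\ge0.
$$
By Step 2, $f_A$ is positive at all rational points of $(a,b)$. As its Bernstein coefficients are nonnegative, it is positive on all of $(a,b)$. Proposition~\ref{prop:bernstein} now shows that $f_A$ is $n$-admissible.
\end{proof}

\begin{lem}\label{lem:finite}
Let $A\subset A'$ be a finite, degree-preserving extension of standard bigraded domains of dimension $n+2$. Then $A$ and $A'$ have the same interval, and $f_{A'}=ef_A$ with $e=[\Frac A':\Frac A]$.
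\end{lem}

\begin{proof}
The degrees occurring in $A'$ stay at bounded distance from the cone of $A$, which gives the first point. Choose homogeneous $y_1,\dots,y_e\in A'$ forming a basis of $\Frac A'$ over $\Frac A$. The quotient $A'/\bigoplus Ay_i$ is a finitely generated, bigraded, torsion $A$-module, so it is killed by a homogeneous element $h\ne0$ of $A$. Thus $hA'\subset\bigoplus Ay_i\subset A'$. We conclude by comparing dimensions, since the limit in Theorem~\ref{thm:bigraded} is unaffected by bounded shifts of $(m,\mu_m)$.
\end{proof}

\subsection{The case of a test configuration}\label{sec:tc}
Let $X$ be a variety of dimension $n$, and let $(s_i,\la_i)$ be a weighted system for $(X,L)$. We discard the $s_i$ that are zero, and denote by $\nu$ the Duistermaat-Heckman measure of the associated test configuration. Set $V:=(L^n)$ and $b:=\max\la_i$, and pick an integer $a\le\min\la_i$ with $a<b$. The algebra
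\begin{equation}\label{equ:A}
A:=\bigoplus_{m\in\N}\bigoplus_{\mu\ge am}t^{-\mu}F^\mu R_m
\end{equation}
is generated by the elements $t^{-\mu}s_i$ with $a\le\mu\le\la_i$. It is a standard bigraded domain with interval $[a,b]$ and $k(A)=k(X)$, hence of dimension $n+2$.

\begin{cor}\label{cor:nec}
We have $\la_{\max}=b$ and $f_\nu=V^{-1}f_A$ on $[a,b]$. In particular, $\cD(X,L)\subset\cM_n$ for every polarized variety of dimension $n$.
\end{cor}

\begin{proof}
By~\eqref{equ:tail} and Theorem~\ref{thm:bigraded}, the equality holds on $(a,b)$ outside a countable set. As $f_\nu$ is left-continuous, it holds on $(a,b]$. Applying this to smaller values of $a$ shows that $f_\nu$ is continuous on $(-\infty,b]$, so it holds at $a$ as well. Since $f_\nu$ is positive on $(a,b)$ and zero on $(b,+\infty)$, we have $\la_{\max}=b$. Taking $a<\min\la_i\le\la_{\min}$ gives $\nu\in\cM_n$.
\end{proof}

\begin{rmk}\label{rmk:E}
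In the proof of Theorem~\ref{thm:bigraded}, we may here take $y=s_1$ and $z=t^{-1}$, and choose $Z$ with a birational morphism $\pi\colon Z\to X$. Then $E(\la):=\pi^*\mathrm{div}(s_1)-P(\la)$ is piecewise affine in $\la$, the class $\pi^*L-E(\la)$ is nef, and
$$
Vf_\nu(\la)=\left((\pi^*L-E(\la))^n\right).
$$
For $\la$ rational and $m$ sufficiently divisible, \eqref{equ:free} says that $mE(\la)$ is the pull-back of the base scheme of $F^{m\la}R_m$. Hence $E(\la)$ is effective, and its support is the preimage of the common zero locus of the $s_i$ with $\la_i\ge\la$.
\end{rmk}

\subsection{Proof of Theorem D}
The implication (iii)$\Rightarrow$(ii) is Theorem~\ref{thm:polytope}. For (ii)$\Rightarrow$(i), take the polarized toric variety of the polytope, with the one-parameter subgroup given by the first coordinate.

Now assume (i). After passing to a multiple of $M$, the ring $A=\bigoplus_mH^0(Y,mM)$ is generated by eigenvectors of degree one, with weights $\la_i$. These are not all equal, since $\nu$ is not a Dirac mass. Let $g$ be the greatest common divisor of the $\la_i-\la_1$, and replace the weight $\mu$ in degree $m$ by $(\mu-m\la_1)/g$. This changes $\nu$ by an increasing rational affine map, and makes $A$ a standard bigraded domain of dimension $n+2$. By Theorem~\ref{thm:bigraded} and dominated convergence,
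$$
\frac{n!}{m^{n+1}}\sum_\mu(\dim A_{m,\mu})\,\delta_{\mu/m}\longrightarrow f_A\,\mathbf 1_{[a,b]}\,d\la.
$$
Since $\int_a^bf_A$ is rational, (iii) follows.\qed

\section{Test configurations with prescribed measure}\label{sec:constr}

In this section, $(X,L)$ is a polarized scheme of dimension $n$, with $n$-dimensional components $X^\a$.

\subsection{The construction}
We transplant the polytopes of \S\ref{sec:poly} to $X$ by means of a finite morphism to $\P^n$.

\begin{thm}\label{thm:constr}
Let $\nu_\a\in\cM_n$ be given for each $\a$. Assume that one of the following holds:
\begin{itemize}
\item[(1)] the $\nu_\a$ are all equal;
\item[(2)] no $\nu_\a$ is a Dirac mass, their supports have the same lower endpoint $a$, and $(f_{\nu_\a})'_+(a)<0$ for all $\a$.
\end{itemize}
Then $(X,L)$ has an ample test configuration $(\cX,\cL)$ with $\DH_{(\cX^\a,\cL|_{\cX^\a})}=\nu_\a$ for all $\a$.
\end{thm}

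\begin{proof}
The assumptions are invariant under rational dilations, so we may replace $L$ by a multiple. We can thus assume that $L$ is very ample, and that for each $\a$ there is $\sigma_\a\in H^0(X,L)$ that vanishes on $X^\beta$ for all $\beta\ne\a$, but not identically on $X^\a$. The zero locus of $s_0:=\sum_\a\sigma_\a$ has dimension at most $n-1$. For general $s_1,\dots,s_n\in H^0(X,L)$, the sections $s_0,\dots,s_n$ therefore have no common zero. They define a finite morphism from $X^\a$ onto $\P^n$, so their restrictions to $X^\a$ are algebraically independent.

In case (1), pick a rational $a$ below the support of the $\nu_\a$. In case (2), $a$ is rational because it is a breakpoint of $f_{\nu_\a}$. Let $b_\a$ be the upper endpoint of the support of $\nu_\a$. Apply Theorem~\ref{thm:polytope} to $f_{\nu_\a}$ on $[a,b_\a]$ to get a rational polytope $Q^\a$, chosen independent of $\a$ in case (1). By~\eqref{equ:inside},
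\begin{equation}\label{equ:nested}
Q^\a_\la\subset Q^\a_a=\Delta.
\end{equation}
In case (2), \eqref{equ:inside} also shows that $\sum_jx_j<1$ for all $x\in Q^\a_\la$ with $\la>a$.

By Gordan's lemma, we can choose $d\ge1$ such that each $dQ^\a$ is a lattice polytope and each semigroup
$$
\Gamma^\a:=\left\{(m,\mu,u)\in\N\times\Z\times\Z^n\mid(\mu,u)\in md\,Q^\a\right\}
$$
is generated by its elements with $m=1$. Write $|u|=\sum_ju_j$. Consider the weighted system for $(X,dL)$ consisting of:
\begin{itemize}
\item a basis of $H^0(X,dL)$, each element having weight $da$;
\item for each $\a$ and each lattice point $(\mu,u)\in dQ^\a$ with $\mu>da$, the section $\sigma_\a^{d-|u|}s_1^{u_1}\cdots s_n^{u_n}$, with weight $\mu$.
\end{itemize}
It defines an ample test configuration for $(X,dL)$, which we write as $(\cX,d\cL)$.

Fix $\beta$ and restrict this system to $X^\beta$. The section attached to a point $(\mu,u)\in dQ^\beta$ becomes $s_0^{d-|u|}s_1^{u_1}\cdots s_n^{u_n}$. A section attached to $\a\ne\beta$ becomes zero, unless $|u|=d$. The latter only happens in case (1), and then the same section with the same weight is also attached to $\beta$.

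Let $A'$ be the algebra~\eqref{equ:A} of the restricted system, with lower bound $da$, and let $R$ be the corresponding homogeneous coordinate ring of $X^\beta$. By algebraic independence, the map
$$
(m,\mu,u)\mapsto t^{-\mu}s_0^{md-|u|}s_1^{u_1}\cdots s_n^{u_n}
$$
identifies $k[\Gamma^\beta]$ with a subalgebra $A\subset A'$. It is standard, since $\Gamma^\beta$ generates the group $\Z^{n+2}$. Counting lattice points gives
$$
f_A(\la)=n!\vol\big(d\,Q^\beta_{\la/d}\big)=d^nf_{\nu_\beta}(\la/d).
$$

We claim that $A'$ is finite over $A$. If $(\mu,u)\in dQ^\beta$ and $da\le\mu'\le\mu$, then $(\mu',u)\in dQ^\beta$, by~\eqref{equ:nested} and convexity. Hence $A'$ is generated by $A$ and $t^{-da}R_1$. Now $k[t^{-da}R_1]\simeq R$ is finite over $k[t^{-da}s_0^d,\dots,t^{-da}s_n^d]\subset A$, because the $s_j$ have no common zero. This proves the claim.

By Lemma~\ref{lem:finite} and Corollary~\ref{cor:nec}, the tail of $\DH_{(\cX^\beta,d\cL|_{\cX^\beta})}$ is proportional to $f_{\nu_\beta}(\la/d)$ on $[da,db_\beta]$, and vanishes beyond $db_\beta$. Both functions equal $1$ at $da$, so they coincide. Dividing by $d$ gives the result.
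\end{proof}

\subsection{Proof of Theorem A and Corollary B}
Assume that $X$ is a variety. Corollary~\ref{cor:nec} gives $\cD(X,L)\subset\cM_n$, and case (1) of Theorem~\ref{thm:constr} gives the reverse inclusion. If $X$ is normal, the normalization of an ample test configuration is again an ample test configuration for $(X,L)$, and it has the same Duistermaat-Heckman measure~\cite[Theorem~3.14]{BHJ}. This proves Theorem~A.

Given $\nu\in\cM_n$, let $Q$ be the polytope used in the proof of Theorem~\ref{thm:constr}, and set $G(x):=\max\{\la\mid x\in Q_\la\}$ for $x\in\Delta$. This function is concave, rational and piecewise affine. By~\eqref{equ:nested} and convexity, $\{G\ge\la\}=Q_\la$ for $\la\ge a$. Thus $G$ pushes the normalized Lebesgue measure of $\Delta$ forward to $\nu$. This push-forward is the Duistermaat-Heckman measure of the toric test configuration defined by $G$~\cite{Don,WN}, and Corollary~B follows.\qed

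\subsection{Proof of Theorem C}

\begin{proof}[Proof of (i)]
The two inclusions follow from~\eqref{equ:components}, combined with case (1) of Theorem~\ref{thm:constr} and with Corollary~\ref{cor:nec}, respectively.

To prove density, let $\nu_\a\in\cM_n$, and pick a rational $a$ below all their supports. The function $f_{\nu_\a}^{1/n}$ is continuous, concave and nonincreasing on $[a,b_\a]$, and equals $1$ at $a$. It is therefore a uniform limit of positive, concave, rational piecewise affine functions $g$ with $g(a)=1$ and all slopes negative. Each $g^n$ is $n$-admissible, so it is the tail of a measure in $\cM_n$ supported in $[a,b_\a]$. These measures converge weakly to $\nu_\a$, and case (2) of Theorem~\ref{thm:constr} applies to them.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\nu\in\cM_n$. Its only possible atom is at $\la_{\max}$, with rational mass $f_\nu(\la_{\max})$. On $(\la_{\min},\la_{\max})$ we have $f_\nu<1=f_\nu(\la_{\min})$, so the concave function $f_\nu^{1/n}$ has negative slopes there, and the density $-f_\nu'$ is positive. Thus $\nu$ has the stated form. This form is preserved by rational convex combinations, so it is necessary by~(i).

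Conversely, let $\nu$ have the stated form, and consider an interval $(a_{i-1},a_i)$ on which $\rho>0$. The Bernstein coefficients of $\rho$, taken in degree $n-1$, are nonnegative on all short intervals adjacent to an endpoint, by~\eqref{equ:taylor}. They are positive on all short intervals in the remaining compact part, by continuity of the polar form. It follows that $\nu$ is a rational convex combination of Dirac masses at rational points, and of probability measures proportional to
$$
(v-\la)^{n-1-j}(\la-u)^j\,\mathbf 1_{[u,v]}\,d\la,
$$
with $u<v$ rational and $0\le j<n$.

Give $n-j$ of the homogeneous coordinates of $\P^n$ weight $0$, and the other $j+1$ weight $1$. There are $\binom{m-\mu+n-1-j}{n-1-j}\binom{\mu+j}{j}$ monomials of degree $m$ and weight $\mu$, so this weighted system yields the above measure for $[u,v]=[0,1]$. By affine invariance, all terms of our convex combination lie in $\cM_n=\cD(\P^n,\cO(1))$. By~\eqref{equ:components}, $\nu$ is attained on a disjoint union of copies of $(\P^n,\cO(1))$.
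\end{proof}

\begin{proof}[Proof of (iii)]
Consider on $\P^1$ the family of extensions
$$
0\to\cO(-1)\to\cE_\tau\to\cO(1)\to0,\qquad\tau\in H^1(\P^1,\cO(-2))\simeq k.
$$
Let $S_\tau:=\P(\cE_\tau)$, and let $C_\tau\subset S_\tau$ be the section given by the quotient $\cO(1)$, so that $(C_\tau^2)=2$. Then $S_0$ is the Hirzebruch surface $\mathbb F_2$. For $\tau\ne0$, we have $S_\tau\simeq\P^1\times\P^1$, and $C_\tau$ is ample. Polarize $S_\tau$ by the sum of $C_\tau$ and a fiber. Gluing two copies of $S_\tau$ along $C_\tau$ by the identity gives a flat family $(X_\tau,L_\tau)$, in which both components have weight $c_\a=1/2$.

The polarized surface $S_0$ is toric, with polygon $\{0\le y\le1,\ 0\le x\le3-2y\}$, and $C_0$ corresponds to the edge $y=0$. Consider the toric test configuration given by $G:=\min\{2y,3-4y\}$. Its measure $\nu'$ has support $[-1,1]$, has no atoms, and satisfies
\begin{equation}\label{equ:linear}
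1-f_{\nu'}(-1+\e)\ge\e/8\quad\text{for }0<\e<1.
\end{equation}
As $G=0$ on the edge $y=0$, this test configuration restricts to the trivial one on $C_0$, with the trivial linearization. We glue it along $C_0\times\A^1$ to the trivial test configuration for the second copy of $S_0$. This shows that
$$
\nu:=\tfrac12\nu'+\tfrac12\delta_0\in\cD(X_0,L_0).
$$

Suppose now that $\nu\in\cD(X_\tau,L_\tau)$ for some $\tau\ne0$. The measure of one of the two components, say $S$, has $\la_{\max}=1$, and hence no atom at $0$. The other component $S'$ must then have measure $\delta_0$, and so $S$ has measure $\nu'$. After multiplying $L_\tau$ by some $r\ge1$, which dilates these measures by $r$, the test configuration is given by a weighted system $(s_i,\la_i)$. Let $B\subset X_\tau$ be the common zero locus of the $s_i$ with $\la_i\ge0$.

We apply Remark~\ref{rmk:E} to each component, writing $L$ for the restriction of $rL_\tau$ and $f$ for the tail. Note that $f(\la)=1$ forces $E:=E(\la)$ to vanish. Indeed, we then have
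$$
0=(\pi^*L)^2-(\pi^*L-E)^2=(E\cdot\pi^*L)+(E\cdot(\pi^*L-E)),
$$
where both terms on the right are nonnegative. Hence $(E\cdot\pi^*L)=(E^2)=0$, and the effective divisor $E$ is zero by the Hodge index theorem.

On $S'$ this gives $E(0)=0$, so $B\cap S'=\emptyset$. Thus $B\subset S$ misses the ample curve $C_\tau$, and $B$ is finite. On $S$, the divisor $E(\la)$ is therefore $\pi$-exceptional for $\la\le0$, which yields $Vf(\la)=V+(E(\la)^2)$. But $E(-r)=0$ and $E$ is piecewise affine, so $1-f(-r+\e)=O(\e^2)$. This contradicts~\eqref{equ:linear}.
\end{proof}

\end{document}
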